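\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\pS}{\mathsf{S}}
\newcommand{\pI}{\mathsf{I}}
\newcommand{\pL}{\mathsf{L}}
\newcommand{\pO}{\mathsf{O}}

\title{Tetris is Hard with Just Three Columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many columns it takes to make Tetris hard under the standard Super Rotation System (SRS). We prove that Tetris clearing (emptying a given board with a given sequence of pieces) is NP-complete with $c$ columns for every $c\ge3$, and that Tetris survival (placing the whole sequence without losing) is NP-complete for every odd $c\ge3$. The narrowest boards previously known to be hard have eight columns, and two columns admit a polynomial-time algorithm. The threshold is therefore exactly three for both problems, which settles, for SRS, one of the two main open problems of Asif et al.\ (2020). The reduction uses four piece types. It relies on wall kicks to carry $\pS$ pieces down a corridor that switches between the two sides of the board.
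\end{abstract}

\section{Introduction}

In Tetris, tetrominoes fall one at a time into a rectangular board. The player slides and rotates each piece until it comes to rest, and any row that becomes full disappears. The usual board has ten columns, and commercial versions have used as few as six \cite{ACD20}.

The complexity of the game is usually studied in the perfect-information form introduced by Breukelaar et al.\ \cite{BDH04}, where the input is a partly filled board and the entire sequence of pieces. \defn{Tetris clearing} asks whether the sequence can be played so that the board ends up empty. \defn{Tetris survival} asks whether it can be played without losing. Both problems are NP-complete \cite{BDH04}, and later work has found several restrictions under which hardness persists. Clearing is hard with trominoes \cite{DDE17}, and under SRS it is hard with any two tetromino types \cite{MIT24}. The MIT Hardness Group \cite{MIT26} showed that under SRS both problems are hard with any single type other than $\pO$, and Ishibashi, Yoshinaka, and Shinohara \cite{IYS26} recently proved survival hard with only $\pO$ pieces. In all of these reductions, the width of the board grows with the input.

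Breukelaar et al.\ asked what happens when the width is constant. Asif et al.\ \cite{ACD20} proved that clearing and survival are NP-complete with $c$ columns for every $c\ge8$, and solvable in polynomial time for $c\le2$. As one of their two main open problems, they asked for the least width $c^*\in[3,8]$ at which Tetris is hard. To our knowledge, neither bound has been improved since.

\subsection{Our Results}

We show that $c^*=3$ under SRS (assuming $\mathrm{P}\ne\mathrm{NP}$). Clearing is NP-complete for every fixed $c\ge3$ (Theorem~\ref{thm:clear}), which completes its classification by width. Survival is NP-complete for every fixed odd $c\ge3$ (Theorem~\ref{thm:survive}), and at these widths the number of pieces that can be placed is also hard to approximate (Corollary~\ref{cor:approx}). Table~\ref{tab:results} gives a summary. Our proof depends on SRS, whereas the eight-column proof works for a broad class of rotation systems. We do not settle survival with four or six columns.

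\begin{table}[ht]
\centering
\begin{tabular}{lccccccc}
\toprule
Columns & $\le2$ & 3 & 4 & 5 & 6 & 7 & $\ge8$\\
\midrule
Clearing & P & \textbf{NP-c.} & \textbf{NP-c.} & \textbf{NP-c.} & \textbf{NP-c.} & \textbf{NP-c.} & NP-c.\\
Survival & P & \textbf{NP-c.} & open & \textbf{NP-c.} & open & \textbf{NP-c.} & NP-c.\\
\bottomrule
\end{tabular}
\caption{Tetris under SRS, by width. Bold entries are new. The cases $c\le2$ and $c\ge8$ are from \cite{ACD20}.}
\label{tab:results}
\end{table}

The eight-column reduction places buckets alongside a corridor through which the pieces travel. Three columns leave room for the corridor and nothing else. To get around this, we use the key idea of the MIT Hardness Group \cite{MIT26}: the kicks of SRS can carry a piece around corners in a tunnel that is too tight for ordinary rotation, while a piece that locks in the tunnel shuts it. They use this to reach the gadgets of a planar construction. We use it to make the corridor itself hold the instance. Each integer of a 3-Partition instance becomes a stretch where the corridor switches sides. An $\pS$ piece may kick its way past such a stretch or begin to fill it. Beginning shuts the corridor until the stretch has been filled and then removed by two $\pI$ pieces. At regular intervals, a further $\pI$ piece has to travel down the whole corridor.

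Some other ingredients are also borrowed. Reducing from 3-Partition, and using a reservoir of $\pO$ pieces for survival, go back to \cite{BDH04}. Passages that are blocked and then reopened by line clears appear in \cite{DDE17,MIT24}. Our balance invariant is a column count of the kind used in the algorithm for $1\times k$ pieces in \cite{MIT26}. Storing the integers in the board and the triples in the sequence resembles hardness proofs for shuffles of words \cite{WH84}.

\subsection{Outline}

Section~\ref{sec:rules} fixes the rules and the parts of SRS that we need. Section~\ref{sec:3part} states the problem we reduce from. Section~\ref{sec:clear} gives the reduction and proves hardness of clearing. Section~\ref{sec:survival} shows that the same instances give hardness of survival. Section~\ref{sec:open} lists open problems, and Appendix~\ref{app:maneuvers} checks the four rotations that we use.

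\section{Rules and Rotation System}\label{sec:rules}

\subsection{Rules}

Columns are numbered $0,\dots,c-1$ from the left, and heights increase upward. Each piece enters at the top of the board, in any orientation that fits. (Some such convention is needed, since a horizontal $\pI$ is wider than a three-column board.) The player may move it left, right, or down through empty squares, or rotate it by $90^\circ$. A piece that cannot move down may \defn{lock}. If it locks with a square above the top row, the player loses. Otherwise all full rows are cleared, the rows above them move down, and empty rows appear at the top. Both problems are in NP, with a list of moves as the certificate \cite{BDH04}.

\subsection{Super Rotation System (SRS)}

We use SRS as tabulated in \cite[Section~2.1]{MIT26}. A piece has four \defn{states} $0,R,2,L$, in clockwise order. Relative to its \defn{center}, an $\pS$ piece occupies these squares:
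\[
\begin{array}{ll@{\qquad}ll}
0: & (-1,0),\,(0,0),\,(0,1),\,(1,1); & R: & (0,1),\,(0,0),\,(1,0),\,(1,-1);\\
2: & (-1,-1),\,(0,-1),\,(0,0),\,(1,0); & L: & (-1,1),\,(-1,0),\,(0,0),\,(0,-1).
\end{array}
\]
States $0$ and $2$ are \defn{horizontal}, and states $R$ and $L$ are \defn{vertical}. To rotate the piece, the game changes its state and tries the five translations, or \defn{kicks}, of Table~\ref{tab:kicks} in order. It uses the first one for which the piece fits. If none fits, the piece does not move.

\begin{table}[ht]
\centering
\begin{tabular}{lccccc}
\toprule
Rotation & Test 1 & Test 2 & Test 3 & Test 4 & Test 5\\
\midrule
$0\to R$, \ $2\to R$ & $(0,0)$ & $(-1,0)$ & $(-1,+1)$ & $(0,-2)$ & $(-1,-2)$\\
$0\to L$, \ $2\to L$ & $(0,0)$ & $(+1,0)$ & $(+1,+1)$ & $(0,-2)$ & $(+1,-2)$\\
$R\to 0$, \ $R\to 2$ & $(0,0)$ & $(+1,0)$ & $(+1,-1)$ & $(0,+2)$ & $(+1,+2)$\\
$L\to 0$, \ $L\to 2$ & $(0,0)$ & $(-1,0)$ & $(-1,-1)$ & $(0,+2)$ & $(-1,+2)$\\
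\bottomrule
\end{tabular}
\caption{The kicks of the $\pS$ piece.}
\label{tab:kicks}
\end{table}

We need less information about the other pieces. An $\pO$ piece moves only by translation. Every rotation of an $\pI$ or $\pL$ piece switches it between horizontal and vertical, with a kick of at most two rows. When horizontal, these two pieces have at least three squares in one row.

\section{3-Partition}\label{sec:3part}

\begin{problem}[\textbf{3-Partition}]
Given positive integers $a_1,\dots,a_n$ and $t$, where $n=3m$, $\sum_i a_i=mt$, and $t/4<a_i<t/2$ for all $i$, determine whether the indices can be split into $m$ groups that each have sum $t$.
\end{problem}

Every such group is necessarily a triple. The problem is NP-complete even when the integers are written in unary \cite{GJ79}. By scaling, we may assume that $t$ and all the $a_i$ are multiples of $32m$.

\section{Three-Column Clearing}\label{sec:clear}

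\begin{theorem}\label{thm:clear}
For every fixed $c\ge3$, Tetris clearing with SRS is NP-complete on boards with $c$ columns, even if the sequence contains only $\pS$, $\pI$, $\pL$, and $\pO$ pieces.
\end{theorem}

\subsection{General Structure}

The board has four empty rows at the top. In every other row, columns $3,\dots,c-1$ are filled, so we describe only columns $0,1,2$. Writing \texttt{\#} for a filled square and a dot for an empty one, or \defn{hole}, the rows that occur are
\[
A=\texttt{\#..}\qquad B=\texttt{..\#}\qquad
E_0=\texttt{.\#\#}\qquad E_1=\texttt{\#.\#}\qquad E_2=\texttt{\#\#.}
\]
Rows $A$ and $B$ are \defn{wide}, and the other three are \defn{narrow}. We call $E_1$ a \defn{middle row}, and $E_0$ and $E_2$ \defn{side rows}. Filling holes in one of these rows either clears it or gives another row on the list. We write a stack of rows as a word, \emph{from top to bottom}.

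Within such rows, $\pI$ and $\pL$ pieces can only be vertical, and an $\pS$ piece has three kinds of position:
\begin{itemize}
\item A \defn{horizontal} $\pS$ occupies all four holes of two rows $AB$.
\item A \defn{left} $\pS$ occupies column $0$ of its top row, both holes of a $B$ row, and column $1$ of its bottom row.
\item A \defn{right} $\pS$ occupies column $1$ of its top row, both holes of an $A$ row, and column $2$ of its bottom row.
\end{itemize}

The \defn{balance} of a set of rows is its number of holes in column $1$ minus its number of holes in columns $0$ and $2$. Equivalently, it is the number of middle rows minus the number of side rows. Counting squares gives the following facts about a piece that locks within the set:
\begin{itemize}
\item An $\pS$ leaves the balance unchanged.
\item An $\pI$ in column $1$ lowers it by $4$, and an $\pI$ in column $0$ or $2$ raises it by $4$.
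\item An $\pL$ changes it by $\pm2$.
\end{itemize}

The board will be a long corridor of $A$ rows, interrupted by one item gadget for each $a_i$ and ending in a lock gadget.

\subsection{Gadgets}

\subsubsection{Item gadget}

The \defn{item gadget} for an integer $a\ge1$ is the word
\[
G(a)=B^{2a}AB.
\]
It always has a long run of $A$ rows above it and another below it. The player can either pass through it or remove it.

\begin{lemma}\label{lem:gadget}
Suppose that pieces can reach the run of $A$ rows above $G(a)$, with $\pS$ pieces arriving in state $L$. Then the player can do the following.
\begin{enumerate}
\item Move an $\pS$ through $G(a)$, so that it arrives in the run below in state $L$.
\item Turn $G(a)$ into $E_1E_2B$ with $a$ pieces $\pS$.
\item Then turn $A^3E_1E_2B$ into $B$ with two pieces $\pI$.
\item Then clear the rows $AB$ with one piece $\pS$.
\end{enumerate}
\end{lemma}

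\begin{proof}
The maneuvers named here are verified in Appendix~\ref{app:maneuvers}.

(1) See Figure~\ref{fig:pass}. Maneuvers~1 and~2 take the piece into the run of $B$ rows as a left $\pS$ in state $R$. It falls until its bottom square is in the single $A$ row. Maneuvers~3 and~4 then take it into the run below, in state $L$.

(2) See Figure~\ref{fig:remove}. Each piece enters the run of $B$ rows by Maneuvers~1 and~2, falls as far as it can, and locks. The first one turns $B^{2a}AB$ into $B^{2a-2}E_1E_2B$. Each later one puts its bottom square in the row $E_1$ and turns $BBE_1$ into $E_1$.

(3) The first $\pI$ falls in column $1$ and rests on the row $E_2$, which turns $A^3E_1E_2B$ into $E_2^4B$. The second moves to column $2$ in the run of $A$ rows, rests on the row $B$, and clears the four rows $E_2$.

(4) The piece locks horizontally after Maneuver~1.
\end{proof}

\begin{figure}[ht]
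\centering
\begin{minipage}{0.55\textwidth}
\begin{verbatim}
(a)    (b)    (c)    (d)    (e)    (f)
#S.    #..    #..    #..    #..    #..
#SS    #..    #..    #..    #..    #..
#.S    #SS    #..    #..    #..    #..
..#    SS#    S.#    ..#    ..#    ..#
..#    ..#    SS#    ..#    ..#    ..#
..#    ..#    .S#    S.#    ..#    ..#
..#    ..#    ..#    SS#    ..#    ..#
#..    #..    #..    #S.    #SS    #..
..#    ..#    ..#    ..#    SS#    .S#
#..    #..    #..    #..    #..    #SS
#..    #..    #..    #..    #..    #.S
\end{verbatim}
\end{minipage}
\caption{One $\pS$ piece passing through $G(2)$. Its states in (a)--(f) are $L,2,R,R,2,L$.}
\label{fig:pass}
\end{figure}

\begin{figure}[ht]
\centering
\begin{minipage}{0.45\textwidth}
\begin{verbatim}
(a)    (b)    (c)    (d)    (e)
#..
#..    #..
#..    #..
#..    #..    #..
..#    #..    #I.    #..
..#    S.#    #I.    ##I
S.#    SS#    #I.    ##I
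SS#    #S#    #I#    ##I
#S.    ##.    ##.    ##I    #SS
..#    ..#    ..#    ..#    SS#
\end{verbatim}
\end{minipage}
\caption{Removing $A^4G(2)$ with the pieces $\pS,\pS,\pI,\pI,\pS$. Each piece is shown just before the rows that it completes are cleared.}
\label{fig:remove}
\end{figure}

\subsubsection{Lock gadget}

The \defn{lock gadget} is the word $E_2^{4m+2}$. It has a run of $A$ rows above it, and it sits on a long run of $B$ rows called the \defn{reservoir}. An $\pI$ dropped in column $2$ rests on the reservoir and clears the lowest four rows of the lock. After $m$ such pieces, two rows remain. A vertical $\pL$ with three squares in column $2$ and its fourth square at the upper left then clears the rows $AE_2E_2$.

\subsection{Putting it all together}

Set
\[
N=m(t+10)+1,\qquad K=8N+10.
\]
Below its four empty rows, the initial board is
\[
A^K\,G(a_1)\,A^K\,G(a_2)\cdots A^K\,G(a_n)\,A^{K+1}\,E_2^{4m+2}\,B^{2cH},
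\]
where $H$ is $2K$ plus the number of rows of the board above the reservoir. We call the $n+1$ long runs of $A$ rows \defn{separators}. The piece sequence is
\[
\bigl(\pS^{t}\,\pI^{7}\,\pS^{3}\bigr)^{m}\;\pL\;\pO^{p},
\qquad\text{where } p=\frac{(n+1)K-4n}{2}+cH.
\]
Exactly $N$ pieces come before the first $\pO$. The construction takes time polynomial in the unary size of the 3-Partition instance.

\subsection{Correctness}

\subsubsection{From a partition to a play}

Suppose that the 3-Partition instance has a solution. We use each block $\pS^t\pI^7\pS^3$ to remove the three item gadgets of one triple, as follows.

\begin{enumerate}
\item Apply Lemma~\ref{lem:gadget}(2) to the three gadgets, \emph{lowest first}. This takes exactly $t$ pieces $\pS$. Each piece enters the board in state $L$ and has to pass only intact gadgets, which it can do by Lemma~\ref{lem:gadget}(1).
\item Apply Lemma~\ref{lem:gadget}(3) to them, \emph{highest first}, using six pieces $\pI$. Each piece has to pass only wide rows, which it can do in column $1$.
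\item All rows above the lock are now wide, so the seventh $\pI$ can reach the lock. Use it to clear four rows there.
\item Apply Lemma~\ref{lem:gadget}(4) to the three remaining $B$ rows, highest first. Again each $\pS$ has to pass only intact gadgets.
\end{enumerate}

After $m$ blocks, only $A$ rows are left above the lock, and the $\pL$ clears $AE_2E_2$. The separators have lost four rows per item and one row to the $\pL$, so the board is now $A^{(n+1)K-4n}B^{2cH}$. Both runs have even length. The $p$ pieces $\pO$ clear first the $A$ rows and then the $B$ rows, two rows per piece, and the board ends up empty.

\subsubsection{From a play to a partition}

Now consider an arbitrary play of the first $N$ pieces. We begin by cutting the board into parts that no piece straddles. In each separator, and in the reservoir, call the ten rows numbered $4N+1,\dots,4N+10$ from the top a \defn{divider}.

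\begin{lemma}\label{lem:divider}
None of the first $N$ pieces locks with a square in a divider.
\end{lemma}

\begin{proof}
Consider a run of identical wide rows. A piece that lies inside the run and avoids its lowest row can move down, so it cannot lock. A locked piece that meets the run therefore meets only its top four or its bottom four rows. Hence each piece shortens the untouched part of a separator or of the reservoir by at most four rows at either end. Initially each divider has at least $4N$ rows of its run on each side.
\end{proof}

The dividers split the other rows into \defn{zones}. From the top, these are a top zone, one \defn{item zone} for each $G(a_i)$, the \defn{lock zone}, and a bottom zone. Each of the first $N$ pieces locks within one zone, and we say that the zone \defn{receives} it. A horizontal $\pI$ or $\pL$ fits only in the top zone, and a rotation cannot carry a piece across ten rows. So these two types move only by translation once they are past the top of the first divider by a few rows, and in particular in all later zones.

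The $\pS$ pieces can still rotate, and their kicks span up to two rows. We need to know that this does not let them jump over a narrow row.

\begin{lemma}\label{lem:nopass}
The center of a moving $\pS$ piece always stays above every narrow row of every item zone.
\end{lemma}

\begin{proof}
Give such a row height $0$, and consider the first move that takes the center to a height of at most $0$. In every state, the row of the center contains two squares of the piece, so the center cannot be at height $0$. The move must therefore take it from height $1$ to height $-1$. By Table~\ref{tab:kicks}, it is a rotation out of a horizontal state. In state $2$, the piece would have had two squares at height $0$. So it was in state $0$, and the rows at heights $2$ and $1$ are $A$ and $B$ respectively.

We show that the piece cannot have reached this position. It did not arrive by a translation: there is no room to either side, and one row higher it would need column $0$ of the $A$ row. So it arrived by a rotation out of a vertical state, and by Table~\ref{tab:kicks} its center came from height $1$, $2$, or $-1$. Height $-1$ is excluded by our choice of move. With its center in the $B$ row, it would be a left $\pS$ and would need column $0$ of the $A$ row above. With its center in the $A$ row, it would be a right $\pS$ and would need column $2$ of the $B$ row below. Both squares are filled.
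\end{proof}

\begin{lemma}\label{lem:effect}
Suppose that an item zone receives an $\pS$ piece.
\begin{enumerate}
\item The piece has no square below the highest narrow row of the zone, if there is one.
\item Neither the number of middle rows nor the number of side rows decreases.
\item If the piece is vertical, then its top row becomes narrow. For a left $\pS$, it becomes a middle row.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:nopass}, because the piece extends at most one row below its center. A horizontal $\pS$ just clears two wide rows. For a vertical $\pS$, the top row is wide by Lemma~\ref{lem:nopass}, and the row of the center is wide and gets cleared. A left $\pS$ turns its top row into a middle row, and it either clears a middle row or creates a side row at its bottom. A right $\pS$ turns its top row into a side row, and it either clears a side row or creates a middle row at its bottom.
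\end{proof}

The next lemma shows that an item gadget behaves essentially as in Lemma~\ref{lem:gadget}, provided that it gets no extra $\pI$ pieces.

\begin{lemma}\label{lem:zone}
Suppose that an item zone receives only $\pS$ and $\pI$ pieces, including at least one vertical $\pS$, and that it has no narrow row afterward. Then it receives at least two $\pI$ pieces. If it receives exactly two, then:
\begin{enumerate}
\item every left $\pS$ that it receives comes before the first of them; and
\item its first vertical $\pS$ comes before the first of them, and no $\pI$ piece can pass through the zone between that $\pS$ and the second of them.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:effect}, a vertical $\pS$ creates a narrow row, and $\pS$ pieces never reduce the number of narrow rows. So the zone receives an $\pI$. Its balance is $0$ at the start and at the end, so exactly half of its $\pI$ pieces lie in column $1$. In particular, there are at least two.

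Now assume there are exactly two. No narrow row remains right after the second one, since later $\pS$ pieces could not remove it. An $\pI$ in column $1$ has to rest on a row whose column $1$ is filled. That is a side row of the zone, and this $\pI$ does not clear it. Hence the first $\pI$ is in column $1$ and the second is in column $0$ or $2$.

The second $\pI$ meets no wide row, as such a row would become narrow. So just before it, the narrow rows of the zone are exactly the four side rows that it clears. In particular, there is no middle row just before it, and none at any time after it. By Lemma~\ref{lem:effect}(2), there is then no middle row at any time after the first $\pI$. A left $\pS$ would create one, which proves (1).

The first $\pI$ needs a narrow row to rest on, so the first vertical $\pS$ comes before it. That $\pS$ creates the first two narrow rows of the zone. Let $\rho$ be the lower one. Until the second $\pI$, the zone always has at least two narrow rows: before the first $\pI$ this follows from Lemma~\ref{lem:effect}(2), and after it the balance is $-4$. In this period, no piece is placed in $\rho$ or in a lower row of the zone. Indeed, as long as $\rho$ is the lowest narrow row, it is not the highest one, so $\pS$ pieces stay above it by Lemma~\ref{lem:effect}(1). The first $\pI$ rests on a narrow row, so it also stays above $\rho$.

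The second $\pI$ clears $\rho$ and meets no wide row, so its bottom square lies in the hole of $\rho$. Since it locks there, the square directly below that hole is filled. This square and $\rho$ are both unchanged throughout the period. An $\pI$ moves only by translation here, so it cannot get past $\rho$. This proves (2).
\end{proof}

\begin{proposition}\label{prop:sound}
If the first $N$ pieces can be played so that the lock zone is left with no narrow row, then the 3-Partition instance has a solution.
\end{proposition}

\begin{proof}
We first locate the $\pL$, then count the $\pS$ and $\pI$ pieces, and finally read off the triples.

\emph{The $\pL$ piece.} The balance of the lock zone goes from $-(4m+2)$ to $0$. The $\pS$ and $\pI$ pieces preserve it modulo $4$, so the lock zone receives the $\pL$. It must also receive at least $m$ pieces $\pI$.

The $\pL$ travels by translation from the first divider to the lock zone. It has two adjacent squares in one row, and these stay in columns $1$ and $2$, because they start in an $A$ row and no row on the way has room for them to shift. So when the $\pL$ is played, every remaining row of every item zone is an $A$ row. The item zones then have no narrow rows, and all their holes in column $0$ have been filled by $\pS$ and $\pI$ pieces.

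\emph{The $\pS$ pieces.} Let $\ell_i$ be the number of left $\pS$ pieces received by the zone of $a_i$, and let $\ell=\sum_i\ell_i$. That zone starts with $2a_i+1$ holes in column $0$, and a left $\pS$ fills two of them, so $\ell_i\le a_i$. Any other $\pS$ fills at most one such hole, and an $\pI$ fills at most four. The sequence has $mt+3m$ pieces $\pS$ and $7m$ pieces $\pI$, so
\[
2mt+3m\;\le\;2\ell+(mt+3m-\ell)+28m.
\]
Thus $\ell\ge mt-28m$. Since no difference $a_i-\ell_i$ is negative,
\begin{equation}\label{eq:slack}
\sum_{i\in F}(a_i-\ell_i)\le 28m\qquad\text{for every set $F$ of indices.}
\end{equation}
As $a_i\ge32m$, every item zone receives a left $\pS$.

\emph{The $\pI$ pieces.} By Lemma~\ref{lem:zone}, each of the $3m$ item zones receives at least two pieces $\pI$. The lock zone receives at least $m$, and there are only $7m$ in all. So each item zone receives exactly two, and all the others go to the lock zone. Call an item zone \defn{busy} from its first vertical $\pS$ until its second $\pI$. By Lemma~\ref{lem:zone}(2), no $\pI$ reaches the lock zone while some item zone is busy.

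\emph{The triples.} Cut the sequence after each group of seven $\pI$ pieces. This gives $m$ \defn{phases}, each consisting of at most $t+3$ pieces $\pS$ followed by seven pieces $\pI$. Let $F_b$ be the set of indices whose zones receive an $\pI$ in phase $b$. We prove by induction on $b$ that $\sum_{i\in F_b}a_i\le t$ and that no zone is busy at the end of phase $b$.

No zone is busy at the start of phase $b$. Let $i\in F_b$. The zone of $a_i$ has not yet received its second $\pI$ at that time, so it has not yet received a vertical $\pS$. By Lemma~\ref{lem:zone}(1), it receives all of its $\ell_i$ left $\pS$ pieces in phase $b$. With \eqref{eq:slack}, this gives
\[
\sum_{i\in F_b}a_i\;\le\; t+3+28m\;<\;t+32m.
\]
The sum and $t$ are multiples of $32m$, so the sum is at most $t$. Every $a_i$ exceeds $t/4$, so $|F_b|\le3$, and the item zones receive at most six of the seven $\pI$ pieces of the phase. Hence one of them reaches the lock zone, and at that moment no zone is busy. The rest of the phase contains no $\pS$, so no zone is busy at its end. This completes the induction.

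Each item zone therefore receives both of its $\pI$ pieces in the same phase, so $F_1,\dots,F_m$ partition the indices. Each of their sums is at most $t$ and the total is $mt$, so each sum equals $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clear}]
We have seen that a solution to the 3-Partition instance lets the player clear the board. Conversely, only $\pO$ pieces follow the first $N$ pieces, and an $\pO$ cannot fill the hole of a narrow row. A play that clears the board thus leaves no narrow row in the lock zone after $N$ pieces, and Proposition~\ref{prop:sound} gives a solution.
\end{proof}

\section{Survival}\label{sec:survival}

\begin{theorem}\label{thm:survive}
For every fixed odd $c\ge3$, Tetris survival with SRS is NP-complete on boards with $c$ columns, even if the sequence contains only $\pS$, $\pI$, $\pL$, and $\pO$ pieces.
\end{theorem}

\begin{proof}
We use the same board and sequence. If the 3-Partition instance has a solution, then the player can clear the board, and in particular survive.

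Suppose that it has no solution and that the player survives the first $N$ pieces. By Proposition~\ref{prop:sound}, the lock zone then contains a narrow row $\rho$. No $\pO$ can clear $\rho$ or pass it. Initially $\rho$ was above the reservoir or among its top $K$ rows, and the first $N$ pieces clear at most $4N<K$ rows. So there are now at most $H$ rows of the board above $\rho$.

Each of these rows may be cleared once, which creates an empty row at the top. Such a new row is never cleared, because $c$ is odd and an $\pO$ adds an even number of squares to every row. The $\pO$ pieces are therefore confined to at most $2H$ rows in total, and at most $cH/2$ of them can be placed. Since $p>cH/2$, the player loses.
\end{proof}

\begin{corollary}\label{cor:approx}
Fix an odd $c\ge3$ and $\varepsilon>0$. Given a board with $c$ columns and a sequence of $P$ pieces, it is NP-hard to approximate within a factor of $P^{1-\varepsilon}$ the largest number of pieces that can be placed without losing under SRS.
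\end{corollary}

\begin{proof}
Let $q=(N+cH)^{\lceil1/\varepsilon\rceil}$. Add $2q$ rows to the bottom of the reservoir and $q$ pieces $\pO$ to the end of the sequence, keeping $N$, $K$, and $H$ as they are. If the 3-Partition instance has a solution, then all $P$ pieces can be placed. Otherwise, the proof of Theorem~\ref{thm:survive} shows that at most $N+cH/2<P^{\varepsilon}$ pieces can be placed.
\end{proof}

\section{Open Problems}\label{sec:open}

Under SRS, the only widths still unclassified are four and six, for survival. On a board of even width, $\pO$ pieces can clear rows indefinitely on top of the stack, so the argument of Section~\ref{sec:survival} does not apply.

Our $\pS$ pieces need kicks to pass an item gadget. What is the threshold width for a rotation system without kicks? Is three-column Tetris solvable in polynomial time in that setting?

Finally, the reduction uses four piece types. One type suffices for hardness when the width is unbounded \cite{MIT26,IYS26}. How many are needed with three columns?

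\appendix
\section{Specific $\pS$ Maneuvers}\label{app:maneuvers}

Each maneuver is a single rotation at a pair of rows $AB$. We put the $A$ row at height $1$ and the $B$ row at height $0$, so that the squares $(0,1)$ and $(2,0)$ are filled. In state $2$ with center $(1,1)$, the piece occupies the four holes of these two rows. For each kick that fails, we name a square that blocks it.

\subsection{Maneuver 1}

This is step (a)--(b) of Figure~\ref{fig:pass}. The rows at heights $3$ and $2$ are $A$. The piece is in state $L$ with center $(2,2)$, and it rotates $L\to2$. Test~1 is blocked by $(3,2)$, which is filled or outside the board. Test~2 is blocked by $(0,1)$. Test~3 succeeds, with center $(1,1)$.

\subsection{Maneuver 2}

This is step (b)--(c). The row at height $2$ is $A$, the row at height $-1$ is $B$, and the square $(1,-2)$ is empty. The piece is in state $2$ with center $(1,1)$, and it rotates $2\to R$. Tests 1--4 are blocked by $(2,0)$, $(0,1)$, $(0,2)$, and $(2,-1)$ respectively. Test~5 succeeds, with center $(0,-1)$ and squares $(0,0)$, $(0,-1)$, $(1,-1)$, $(1,-2)$.

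\subsection{Maneuver 3}

This is step (d)--(e). The rows at heights $3$ and $2$ are $B$. The piece is in state $R$ with center $(0,2)$, and it rotates $R\to2$. Tests 1 and 2 are blocked by $(0,1)$ and $(2,2)$ respectively. Test~3 succeeds, with center $(1,1)$.

\subsection{Maneuver 4}

This is step (e)--(f). The row at height $2$ is $B$, and the rows at heights $-1$ and $-2$ are $A$. The piece is in state $2$ with center $(1,1)$, and it rotates $2\to L$. Tests 1--4 are blocked by $(0,1)$, $(2,0)$, $(2,2)$, and $(0,-1)$ respectively. Test~5 succeeds, with center $(2,-1)$ and squares $(1,0)$, $(1,-1)$, $(2,-1)$, $(2,-2)$.

\end{document}
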